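\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\allowdisplaybreaks

\begin{document}
\title{The exceptional set in Martin's conjecture\\ on the number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin conjectured that, for every large $N$, the integers up to $N$ that are $3 \bmod 4$ have more distinct prime factors in total than those that are $1\bmod 4$. Meng proved this for a set of $N$ of logarithmic density one, and Gorodetsky for a set of natural density one. We show that there are only $O(X\exp(-c(\log X)^{4/13}))$ exceptions up to $X$. This follows from a uniform tail bound for the error term in Meng's explicit formula. The exponent $4/13$ in that tail bound is optimal if the ordinates of the zeros are linearly independent. We also determine, for every modulus and without linear independence, which orderings of the progressions occur with positive lower density. We use the recently proved Riemann Hypothesis for Dirichlet $L$-functions.
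\end{abstract}

\section{Introduction and statement of results}

Write $\omega(n)=\sum_{p\mid n}1$ and $\Omega(n)=\sum_{p^k\mid n}1$. For $f\in\{\omega,\Omega\}$, $q\geq3$ and $(a,q)=1$, put
\[
S_f(x;a)=\sum_{\substack{n\le x\\ n\equiv a\bmod q}}f(n).
\]
These sums are all asymptotic to $q^{-1}x\log\log x$, but their differences are far from symmetric. On the basis of computations, Greg Martin conjectured (see \cite{Meng}) that
\begin{equation}\label{Martin}
\sum_{\substack{n\le x\\ n\equiv 1\bmod 4}}\omega(n)<\sum_{\substack{n\le x\\ n\equiv 3\bmod 4}}\omega(n)
\end{equation}
once $x$ is large enough.

Let $\chi$ be a non-principal character modulo $q$, and let $\psi_f(x,\chi)=\sum_{n\le x}\chi(n)f(n)$. Put $\epsilon_\omega=-1$ and $\epsilon_\Omega=1$, and let $a(\chi)$ be $1$ for real $\chi$ and $0$ for complex $\chi$. Define $E_f$ and $\Sigma$ by
\begin{align}
\psi_f(x,\chi)&=\epsilon_fa(\chi)\sqrt x\left\{\frac{L(\frac12,\chi)}{\log x}+\frac{2L(\frac12,\chi)-L'(\frac12,\chi)}{\log^2x}\right\}+\frac{\sqrt x}{\log^2x}E_f(x,\chi),\label{defE}\\
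E_f(x,\chi)&=\sum_{|\gamma|\le T}\frac{L'(\rho,\chi)}{\rho}x^{i\gamma}+\Sigma(x,T),\nonumber
\end{align}
where $\rho=\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$. Meng \cite{Meng} proved that, for fixed $T$,
\begin{equation}\label{MengBound}
\limsup_{Y\to\infty}\frac1Y\int_1^Y|\Sigma(e^y,T)|^2dy\ll T^{-1+\varepsilon}.
\end{equation}
He assumed the Generalized Riemann Hypothesis (GRH), that the zeros are simple, and that $L(\frac12,\chi)\ne0$. Adding the Linear Independence Conjecture (LI), he deduced \eqref{Martin} on a set of logarithmic density one. Gorodetsky \cite[\S2.5]{Gor} then obtained natural density one from GRH alone. His bound $o(X)$ for the number of exceptions up to $X$ is the best that we know of in the literature.

The remaining hypothesis has recently been removed.

\begin{theoremA}[Alp\"oge, with Claude \cite{Alp}; see \cite{Banks,Liu} for written accounts]
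No Dirichlet $L$-function has a zero with $\Re s>\frac12$.
\end{theoremA}

We use only the statement of Theorem A, and only for the characters modulo $q$. Read as a hypothesis, it is exactly the assumption of \cite{Gor}. Throughout, $c$ and $C$ are positive constants, and all constants may depend on $q$.

Our first theorem dispenses with the other two hypotheses behind \eqref{MengBound}, sharpens the bound, and localizes it to a single dyadic interval.

\begin{theorem}\label{thm1}
Let $\chi\neq\chi_0$ and $f\in\{\omega,\Omega\}$. Uniformly for $X,T\ge3$,
\[
\frac1X\int_X^{2X}|\Sigma(x,T)|^2dx\ll\frac{\log^5T}{T}+\frac1{\log^2X}.
\]
Moreover,
\[
\lim_{Y\to\infty}\frac1Y\int_1^Y|\Sigma(e^y,T)|^2dy=\sum_{|\gamma|>T}\left|\frac{L'(\rho,\chi)}\rho\right|^2\ll\frac{\log^4T}T .
\]
\end{theorem}

By Chebyshev's inequality, this gives $O(X/\log^2X)$ exceptions to \eqref{Martin}. Our main result saves more than any power of $\log X$. In it, LI means that the positive ordinates $\gamma$ (for real $\chi$) or the non-zero ordinates (for complex $\chi$) are linearly independent over $\mathbb Q$.

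\begin{theorem}\label{thm2}
Let $\chi\ne\chi_0$ and $f\in\{\omega,\Omega\}$, and put $\mathcal B(X,V)=\{x\in[X,2X]:|E_f(x,\chi)|>V\}$.

\noindent{\rm(i)} Uniformly for $X\ge3$ and $V\ge1$,
\[
\meas\mathcal B(X,V)\ll X\exp(-cV^{4/13}).
\]
The set $\mathcal B(X,V)$ can be covered by $O(V^{-2}\log^7X)$ intervals of length $O(X\exp(-cV^{4/13}))$, and it is empty if $V\ge C(\log X)^{13/4}$.

\noindent{\rm(ii)} Under LI the exponent $4/13$ is best possible: for all large $V$,
\[
\limsup_{X\to\infty}\frac1X\meas\mathcal B(X,V)\ge\exp\big(-CV^{4/13}(\log V)^{2/13}\big).
\]
\end{theorem}

\begin{cor}\label{cor1}
Inequality \eqref{Martin} holds for all but $O(X\exp(-c(\log X)^{4/13}))$ positive integers $x\le X$. In particular, the reciprocals of the exceptions have a finite sum. The exceptions in $[X,2X]$ lie in $O(\log^5X)$ intervals, each of length $O(X\exp(-c(\log X)^{4/13}))$. The same is true for $\Omega$, with the inequality reversed.
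\end{cor}

For a general modulus the bias is measured by
\[
B(a)=\sum_{\chi\ne\chi_0,\ \chi^2=\chi_0}\chi(a)L(\tfrac12,\chi).
\]
Gorodetsky's theorem covers two classes with $B(a)\ne B(b)$. We can treat any number of classes, including those with equal bias.

\begin{theorem}\label{thm3}
Let $a_1,\dots,a_r$ be distinct reduced classes modulo $q$, and let $\mathcal P$ be the set of positive integers $N$ with $S_f(N;a_1)<\dots<S_f(N;a_r)$. If $\epsilon_fB(a_1)\le\dots\le\epsilon_fB(a_r)$, then $\mathcal P$ has positive lower natural density. Otherwise $\mathcal P$ has $O(X\exp(-c(\log X)^{4/13}))$ elements up to $X$.
\end{theorem}

Thus $S_f(N;a)-S_f(N;b)$ has one sign for almost all $N$ if and only if $B(a)\ne B(b)$. Also, every ordering of the quadratic residues occurs with positive lower density. For primes, the analogous statement is the Shanks--R\'enyi problem, whose known solutions for a general modulus assume some form of linear independence \cite{RS,MN}.

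We do not prove Martin's conjecture itself. It would follow from $E_\omega(x,\chi_{-4})=o(\log x)$, whereas our pointwise bound is $O((\log x)^{13/4})$. Theorem \ref{thm2}(ii) concerns fixed $V$, so it does not say that exceptions exist. It says that, under LI, no tail bound uniform in $X$ and $V$ can give a larger exponent in Corollary \ref{cor1}.

Section \ref{sec2} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. The contour is Meng's. Treating low zeros absolutely and high zeros in mean square follows Gallagher's work on primes \cite{Gal}; see \cite{Hay} for a recent use of tail bounds in prime races. The exponent $4/13$ comes from the first moment of $|L'(\rho,\chi)|$, which we need uniformly along the branch cuts. Theorem \ref{thm3} is proved in Section \ref{sec3}.

\section{Proof of Theorems}\label{sec2}

We write $L(s)=L(s,\chi)$, $s=\sigma+it$ and $\tau=|t|+3$. Zeros are counted with multiplicity. Let $\chi$ be induced by the primitive character $\chi^*$ modulo $q^*$, and let $\chi(-1)=(-1)^\kappa$ with $\kappa\in\{0,1\}$.

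We use the following standard facts \cite[Chapters 10, 12, 13]{MV}. There are $O(\log\tau)$ zeros with $|\gamma-t|\le1$. For $\frac14\le\sigma\le2$,
\begin{equation}\label{standard}
L(s)\ll\tau^{\max(0,1/2-\sigma)+\varepsilon},\qquad \log L(s)=\sum_{|\gamma-t|\le1}\log(s-\rho)+O(\log\tau).
\end{equation}
The first estimate rests on Theorem A. In the second, the logarithm is continued horizontally from the right.

\subsection{Contour Integral Representation}

Fix $\delta=\frac1{20}$. For $0<u\le\delta$ put
\[
A_\rho(u)=-\frac{L(\rho-u)}{u(\rho-u)},\qquad A_\rho(0)=\frac{L'(\rho)}\rho ,
\]
and define
\[
Z_T(y)=y^2\int_0^\delta\Big(\sum_{|\gamma|\le T}A_\rho(u)e^{i\gamma y}\Big)ue^{-uy}\,du .
\]

\begin{lem}\label{lem-contour}
Let $X=e^Y$ be large. There is $U\in[X^{2/3},X^{2/3}+1]$ such that
\[
E_f(e^y,\chi)=Z_U(y)+O(1/Y)\qquad(Y\le y\le Y+1).
\]
\end{lem}

\begin{proof}
Comparing Euler products gives
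\[
\sum_{n\ge1}\frac{\chi(n)f(n)}{n^s}=L(s)\Big(\log L(s)+\frac{\epsilon_f}2\log L(2s,\chi^2)+G_f(s)\Big),
\]
with $G_f$ analytic and bounded for $\sigma\ge0.4$. Choose $U$ so that $\pm U$ are at distance $\gg1/\log X$ from all ordinates. Perron's formula at $x=e^y$, truncated at height $U$, has error $O(X^{1+\varepsilon}/U)$.

Move the contour to $\sigma=\frac12-\delta$, passing around the cuts $[\rho-\delta,\rho]$ and $[\frac12-\delta,\frac12]$. Both logarithms are $O(\log^2X)$ on the horizontal sides and on the left side. By \eqref{standard}, these sides contribute
\[
\ll X^{1+\varepsilon}U^{\delta-1}+X^{1/2-\delta+\varepsilon}U^\delta\ll X^{1/2-1/100}.
\]

The singularities are logarithmic, so the loops can be collapsed onto the cuts. At a zero of multiplicity $m$, the value of $\log L$ on the upper edge exceeds that on the lower edge by $2\pi im$. So each zero, counted with multiplicity, contributes
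\[
-\int_0^\delta L(\rho-u)\frac{x^{\rho-u}}{\rho-u}\,du=x^\rho\int_0^\delta A_\rho(u)ue^{-uy}du .
\]
This includes a possible zero at $\frac12$. For real $\chi$, the pole of $L(2s,\chi^2)$ contributes in the same way
\[
\epsilon_f\sqrt x\int_0^\delta\frac{L(\frac12-u)}{1-2u}e^{-uy}du=\epsilon_f\sqrt x\left(\frac{L(\frac12)}y+\frac{2L(\frac12)-L'(\frac12)}{y^2}+O(y^{-3})\right).
\]
Now compare with \eqref{defE}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Put $\lambda_\rho(u)=|L(\rho-u)|/u$ and $\lambda_\rho(0)=|L'(\rho)|$. The next two lemmas are proved in Section \ref{sec-lemmas}.

\begin{lem}\label{lem-upper}
Uniformly for $T\ge3$ and $0\le u\le\delta$,
\begin{align}
\sum_{|\gamma|\le T}\lambda_\rho(u)^k&\ll T^{1+ku}(\log T)^{1+k+k^2/4}\qquad(k=1,2),\label{up1}\\
\sum_{|n|\le T}\Big(\sum_{n\le\gamma<n+1}\lambda_\rho(u)\Big)^2&\ll T^{1+2u}\log^5T.\label{up2}
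\end{align}
\end{lem}

\begin{lem}\label{lem-lower}
For large $T$,
\[
\sum_{|\gamma|\le T}\left|\frac{L'(\rho)}\rho\right|\gg\frac{(\log T)^{13/4}}{(\log\log T)^{1/2}}.
\]
\end{lem}

Write $\|g\|_Y^2=\int_Y^{Y+1}|g(y)|^2dy$. Majorize the indicator of $[Y,Y+1]$ by a translate of a fixed non-negative integrable function whose Fourier transform is supported in $[-1,1]$. This gives, for any finite sum,
\begin{equation}\label{L2}
\Big\|\sum_\gamma b_\gamma e^{i\gamma y}\Big\|_Y^2\ll\sum_{n\in\mathbb Z}\Big(\sum_{n\le\gamma<n+1}|b_\gamma|\Big)^2 .
\end{equation}
We have $A_\rho(u)\ll\lambda_\rho(u)/(1+|\gamma|)$. So Lemma \ref{lem-upper}, summed over dyadic ranges, gives
\begin{equation}\label{twobounds}
\sum_{|\gamma|\le T}|A_\rho(u)|\ll T^u(\log T)^{13/4},\qquad
\Big\|\sum_{T<|\gamma|\le T'}A_\rho(u)e^{i\gamma y}\Big\|_Y^2\ll T^{2u}\,\frac{\log^5T}T ,
\end{equation}
uniformly for $T'\ge T\geq3$ and all real $Y$.

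\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F_T(y)=\sum_{|\gamma|\le T}A_\rho(0)e^{i\gamma y}$. By \eqref{twobounds}, $F_T$ converges locally in $L^2$ to a function $F(y)=F(y,\chi)$, and
\begin{equation}\label{Stepanov}
\sup_{Y\in\mathbb R}\|F-F_T\|_Y^2\ll\frac{\log^5T}T .
\end{equation}
By \eqref{standard} and Cauchy's estimates, $A_\rho(u)-A_\rho(0)\ll u(1+|\gamma|)^{\delta-1+\varepsilon}$. Hence \eqref{L2} gives
\[
\Big\|\sum_{|\gamma|\le U}(A_\rho(u)-A_\rho(0))e^{i\gamma y}\Big\|_Y\ll u .
\]
Since $y^2\int_0^\delta ue^{-uy}du=1+O(1/y)$, Minkowski's inequality yields $\|Z_U-F_U\|_Y\ll1/Y$. With Lemma \ref{lem-contour} and \eqref{Stepanov}, we obtain
\begin{equation}\label{EF}
\|E_f(e^y,\chi)-F(y)\|_Y\ll1/Y\qquad(Y\ge1),
\end{equation}
the case of bounded $Y$ being trivial. The first assertion follows from \eqref{Stepanov} and \eqref{EF}.

Only simple zeros contribute to $F_T$, so its frequencies are distinct. The mean square of $F_{T'}-F_T$ is therefore $\sum_{T<|\gamma|\le T'}|A_\rho(0)|^2$. Let $T'\to\infty$, and use \eqref{Stepanov} and \eqref{EF} again. This evaluates the limit, and \eqref{up1} with $k=2$ bounds it.
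\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We may suppose that $X=e^Y$ and $V$ are large. The weight in $Z_T$ absorbs the factors $T^u$ in \eqref{twobounds}, because
\begin{equation}\label{absorb}
(Y+1)^2\int_0^\delta U^uue^{-uY}du\ll Y^2\int_0^\infty ue^{-uY/3}du\ll1 .
\end{equation}
Thus, for $3\le T\le U$,
\begin{equation}\label{Zbounds}
\sup_{Y\le y\le Y+1}|Z_T(y)|\ll(\log T)^{13/4},\qquad\|Z_U-Z_T\|_Y^2\ll\frac{\log^5T}T .
\end{equation}
The case $T=U$ gives $E_f(x,\chi)\ll(\log x)^{13/4}$.

Now take $T=\exp(c_1V^{4/13})$ with $c_1$ small. If $T\ge U$, then $\mathcal B(X,V)$ is empty. Otherwise, by Lemma \ref{lem-contour} and the first bound in \eqref{Zbounds},
\begin{equation}\label{implies}
e^y\in\mathcal B(X,V)\quad\Longrightarrow\quad|Z_U(y)-Z_T(y)|>V/2 .
\end{equation}
The second bound then gives $\meas\mathcal B(X,V)\ll XT^{-1/2}$, as required.

For the covering, divide $[Y,Y+1]$ into $\lceil T\rceil$ equal intervals $I_j$. Let $P(y)$ be the sum of $A_\rho(u)e^{i\gamma y}$ over $R<|\gamma|\le\min(2R,U)$, where $T\le R<U$. On each interval,
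\[
\sup_{I_j}|P|^2\le|I_j|^{-1}\int_{I_j}|P|^2+2\int_{I_j}|PP'| .
\]
Hence \eqref{up2} and \eqref{L2} give
\[
\sum_j\sup_{I_j}|P|^2\ll T\|P\|_Y^2+\|P\|_Y\|P'\|_Y\ll U^{2u}Y^5 .
\]
There are $O(Y)$ dyadic values of $R$. By Minkowski's inequality and \eqref{absorb}, we get $\sum_j\sup_{I_j}|Z_U-Z_T|^2\ll Y^7$. By \eqref{implies}, only $O(V^{-2}Y^7)$ of the $I_j$ contain a point $y$ with $e^y\in\mathcal B(X,V)$.

(ii) Let $\log T=C_1V^{4/13}(\log V)^{2/13}$ with $C_1$ large. Then $\sum_{0<|\gamma|\le T}|A_\rho(0)|\ge6V$ by Lemma \ref{lem-lower}. By LI and Kronecker's theorem, there are arbitrarily large $Y$ with
\[
\Re\big(A_\rho(0)e^{i\gamma Y}\big)\ge\tfrac34|A_\rho(0)|\qquad(0<|\gamma|\le T).
\]
(For real $\chi$, the terms with ordinates $\pm\gamma$ are conjugate.) Then $\Re F_T(y)\ge3V-O(1)>2V$ on $[Y,Y+\frac1{4T}]$.

By \eqref{Stepanov} and \eqref{EF}, the set of $y\in[Y,Y+1]$ with $|\Sigma(e^y,T)|>V$ has measure $O(V^{-2}T^{-1}\log^5T+Y^{-2})$. Since $\log^5T=o(V^2)$, this is less than $\frac1{8T}$ when $V$, and then $Y$, is large. Hence $\meas\mathcal B(e^Y,V)\ge e^Y/(8T)$.
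\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The alternating series for $L(\frac12,\chi_{-4})$ is positive. For large $X$, \eqref{defE} shows that every exception in $[X,2X]$ belongs to $\mathcal B(X,\frac12L(\frac12,\chi_{-4})\log X)$. The sums in \eqref{Martin} are constant on each $[N,N+1)$, so measure may be replaced by counting. Apply Theorem \ref{thm2}(i) and sum over dyadic intervals.
\end{proof}

\subsection{Proof of Lemmas \ref{lem-upper} and \ref{lem-lower}}\label{sec-lemmas}

For $\zeta(s)$ and $u=0$, moment bounds of the true order are due to Kirila \cite{Kir} (upper) and Gao \cite{Gao} (lower). We prove directly what we need for $L(s,\chi)$.

Put $\cL(\alpha,t)=|L(\frac12+\alpha+it)|$, and let $\xi$ be the completed $L$-function of $\chi^*$. By the Hadamard product and Theorem A,
\begin{equation}\label{xi}
\Re\frac{\xi'}\xi(\tfrac12+\alpha+it)=\sum_\gamma\frac\alpha{\alpha^2+(t-\gamma)^2}.
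\end{equation}
Integrate in $\alpha$ and use Stirling's formula. The Euler factors at $p\mid q$ are $\asymp1$ for $\sigma\geq\frac14$. So, for $\alpha\ge-\frac14$ and $|\alpha|\le\beta\le1$ with $\beta>0$,
\begin{equation}\label{mono}
\cL(\alpha,t)\ll\tau^{(\beta-\alpha)/2}\cL(\beta,t)\prod_\gamma\left(\frac{\alpha^2+(t-\gamma)^2}{\beta^2+(t-\gamma)^2}\right)^{1/2}.
\end{equation}
Every factor in the product is at most $1$.

The next lemma is classical for $\zeta(s)$. Its proof is a version of Heath-Brown's argument \cite{HB}.

\begin{lem}\label{lem-mean}
For $k\in\{1,2\}$, $0<\alpha\le\frac12$ and $T\ge3$, we have $\int_{-T}^T\cL(\alpha,t)^kdt\ll T(\log T)^{k^2/4}$.
\end{lem}

\begin{proof}
We may take $T$ large. For $\sigma>1$, the function $g(s)=L(s)^{k/2}T/(T+s)$ is the Laplace transform of
\[
\Phi(y)=T\sum_{n\le e^y}d_{k/2}(n)\chi(n)(ne^{-y})^T .
\]
By Theorem A and \eqref{standard}, $g$ lies in the Hardy space $H^2$ of each half-plane $\sigma>\sigma_0>\frac12$. The Paley--Wiener theorem therefore gives
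\[
J(\alpha):=\int_{\mathbb R}|g(\tfrac12+\alpha+it)|^2dt=2\pi\int_0^\infty|\Phi(y)|^2e^{-(1+2\alpha)y}dy<\infty .
\]
If $e^y\le T$, then $\sum_{n\le e^y}(ne^{-y})^T\le2$. By the Cauchy--Schwarz inequality,
\[
\int_0^{\log T}|\Phi(y)|^2e^{-y}dy\le2T\sum_{n\le T}\frac{d_{k/2}(n)^2}n\ll T(\log T)^{k^2/4}.
\]
With $\beta=\alpha+K/\log T\le1$, it follows that $J(\beta)\le e^{-2K}J(\alpha)+O(T(\log T)^{k^2/4})$.

On the other hand, use \eqref{mono} for $|t|\le T^{3/2}$ and \eqref{standard} for larger $|t|$. This gives $J(\alpha)\le C_2e^{3K/2}J(\beta)+O(T)$, with $C_2$ independent of $K$. Fix $K$ with $C_2e^{-K/2}\le\frac12$. Then $J(\alpha)\ll T(\log T)^{k^2/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-upper}]
We may take $T$ large and, by continuity, $u>0$. Put $h=1/\log T$ and $v=u+h$, and let $|\gamma|\le2T$. In \eqref{mono} take $(\alpha,\beta,t)=(-u,v,\gamma)$. The zero $\rho$ itself supplies a factor $u/v$, so
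\[
\lambda_\rho(u)\ll T^uv^{-1}\cL(v,\gamma).
\]
Subharmonicity on a disc of radius $h$, followed by \eqref{mono}, gives
\[
\cL(v,\gamma)^k\ll h^{-1}\int_{\gamma-h}^{\gamma+h}\cL(v+h,t)^kdt .
\]

When we sum over $\gamma$, the point $t$ is counted at most $n(t)=\#\{\gamma:|t-\gamma|\le h\}$ times. However, many zeros near $t$ make $L$ small there. In \eqref{mono} take $\alpha=v+h$ and $\beta=v+2h$. For each of these zeros,
\[
\frac{\alpha^2+(t-\gamma)^2}{\beta^2+(t-\gamma)^2}\le1-\frac{\beta^2-\alpha^2}{\beta^2+h^2}\le1-\frac h{5v}.
\]
Therefore
\[
n(t)\cL(v+h,t)^k\ll n(t)e^{-n(t)h/(10v)}\cL(v+2h,t)^k\ll\frac vh\,\cL(v+2h,t)^k .
\]
Since $v\ge h$, we conclude that, for $-2T\le t_1<t_2\le2T$,
\[
\sum_{t_1\le\gamma\le t_2}\lambda_\rho(u)^k\ll T^{ku}(\log T)^{k+1}\int_{t_1-h}^{t_2+h}\cL(u+3h,t)^kdt .
\]
Lemma \ref{lem-mean} now gives \eqref{up1}. For \eqref{up2}, take $k=1$ and $[t_1,t_2]=[n,n+1]$. Then square, apply the Cauchy--Schwarz inequality, sum over $n$, and use Lemma \ref{lem-mean} with $k=2$.
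\end{proof}

For the lower bound we need Weil's explicit formula.

\begin{lem}[{\cite[Theorem 12.13]{MV}}]\label{lem-Weil}
Let $g$ be smooth with $g(y),g'(y)\ll e^{-|y|}$, and let $H(t)=\int_{\mathbb R}g(y)e^{ity}dy$. Then
\begin{align*}
\sum_\gamma H(\gamma)={}&\Big(\log\frac{q^*}\pi+\frac{\Gamma'}\Gamma\Big(\frac14+\frac\kappa2\Big)\Big)g(0)+\int_0^\infty\big(2g(0)-g(y)-g(-y)\big)\frac{e^{-(1/2+\kappa)y}}{1-e^{-2y}}\,dy\\
&-\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\big(\chi^*(m)g(\log m)+\overline{\chi^*}(m)g(-\log m)\big).
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-lower}]
Fix an even $W\in C_c^\infty(-1,1)$ with $W(0)=1$ such that $w(t)=\int W(y)e^{ity}dy$ is non-negative. Write $\ell=\log\log T$. We shall show that
\begin{equation}\label{goal}
\sum_\gamma w(\gamma/T)|L'(\rho)|\gg T(\log T)^{9/4}\ell^{-1/2}.
\end{equation}
The lemma at height $T_1$ follows on integrating \eqref{goal} against $T^{-2}dT$ over $[T_1^{1/4},T_1^{1/2}]$. Indeed $\int_1^\infty w(\gamma/T)T^{-2}dT\ll1/|\rho|$, and the zeros with $|\gamma|>T_1$ contribute $O(1)$.

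Set $z=T^{1/\ell^2}$, $K=\lceil\ell^{5/4}\rceil$ and $N=Tz^{-2K}$, so that $z^K=T^{o(1)}$. Define
\[
G(t)=\sum_{k\le N}\frac{\chi(k)\log(N/k)}{k^{1/2+it}},\qquad\theta(t)=\Im\sum_{p\le z}\frac{\chi(p)}{p^{1/2+it}} .
\]
We replace $L'(\rho)$ by $G(\gamma)$, and then cancel most of its argument with the factor $e^{-i\theta(\gamma)}$.

\emph{Step 1: from $L'(\rho)$ to $G(\gamma)$.} Let $\eta=1/\log(T/N)\asymp\ell^{3/4}/\log T$. In
\[
G(\gamma)=\frac1{2\pi i}\int_{(1)}L(\rho+s)N^s\frac{ds}{s^2},
\]
move the line to $\Re s=-\eta$. The residue is $L'(\rho)$, so \eqref{mono} gives
\[
G(\gamma)-L'(\rho)\ll\int_{\mathbb R}\Big(\frac\tau N\Big)^\eta\frac{\cL(\eta,t)}{\eta^2+(t-\gamma)^2}\,dt .
\]
Sum this over $|\gamma|\le R$, where $R\ge T$. The range $|t|>2R$ contributes $O(R^{1/2})$. By \eqref{xi}, the rest is
\[
\ll\frac{(R/T)^\eta}\eta\int_{-2R}^{2R}\big(|L'(\tfrac12+\eta+it)|+\cL(\eta,t)\log R\big)dt\ll\frac{(R/T)^\eta}\eta R(\log R)^{5/4}.
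\]
Here we used Lemma \ref{lem-mean}, and Cauchy's formula on circles of radius $1/\log R$. As $w$ decays rapidly,
\begin{equation}\label{step1}
\sum_\gamma w(\gamma/T)|G(\gamma)-L'(\rho)|\ll T(\log T)^{9/4}\ell^{-3/4}.
\end{equation}

\emph{Step 2: passage to a random model.} Let $\mathbb X(n)$ be completely multiplicative, with the $\mathbb X(p)$ independent and uniform on the unit circle. Inside an expectation, $n^{-it}$ is to be replaced by $\mathbb X(n)$. For $P(t)=\sum_{a,b\le T/4}p_{a,b}(a/b)^{it}$, we claim that
\begin{equation}\label{model}
\sum_\gamma w(\gamma/T)P(\gamma)=T\,\EE[PQ]+O\Big(\sum_{a,b}|p_{a,b}|\min(a,b)\Big),
\end{equation}
where
\[
Q=Q_0-2\Re\sum_{m\le T}\frac{\Lambda(m)\chi^*(m)\mathbb X(m)}{\sqrt m}
\]
and $Q_0=\log T+O(1)$ is a real constant independent of $P$.

To see this, apply Lemma \ref{lem-Weil} with $g(y)=TW(T(y-\log\frac ab))$. For an integer $m\ge1$, the value $g(\pm\log m)$ is $T$ if $a/b=m^{\pm1}$, and is $0$ otherwise. If $a=b$, the integral in Lemma \ref{lem-Weil} is $T\log T+O(T)$. If $a\ne b$, it is $O(1/|\log\frac ab|)=O(\min(a,b))$. This proves \eqref{model}.

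Let $M=\sum_{j<K}(-i\theta)^j/j!$, so that $|e^{-i\theta}-M|\le|\theta|^K/K!$. We have
\[
\EE\theta^{2j}\le j!\Big(\sum_{p\le z}\frac1p\Big)^j\le(j\ell)^j,\qquad\EE Q^2\ll\log^2T,\qquad\EE|G|^4\ll\log^8T .
\]
By \eqref{model}, $\sum_\gamma w(\gamma/T)\theta(\gamma)^{2K}\ll T(2K\ell)^K\log T$. For $R\ge T$, the mean value theorem for Dirichlet polynomials gives
\[
\sum_{|\gamma|\le R}|G(\gamma)|^2\ll\log R\int_{-R-1}^{R+1}(|G|^2+|GG'|)\,dt\ll R\log^5R .
\]
By H\"older's inequality, replacing $e^{-i\theta}$ by $M$ in either $\sum_\gamma w(\gamma/T)G(\gamma)e^{-i\theta(\gamma)}$ or $T\,\EE[Ge^{-i\theta}Q]$ therefore costs
\[
\ll T(\log T)^3(2K\ell)^{K/2}/K!=o(T).
\]
The polynomial $P=GM$ involves only $a\le z^K$ and $b\le Nz^K\le T/4$. Its error term in \eqref{model} is at most $T^{1/2+o(1)}$. Thus
\begin{equation}\label{step2}
\sum_\gamma w(\gamma/T)|G(\gamma)|\ge T\,\big|\EE[Ge^{-i\theta}Q]\big|-o(T).
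\end{equation}

\emph{Step 3: the expectation.} The terms of $Q$ with $(m,q)>1$ contribute nothing, so in this step all integers are prime to $q$. For a positive rational $x=\prod p^{\nu_p}$, put $r(x)=\EE[\chi(x)\mathbb X(x)e^{-i\theta}]$. This vanishes if $\nu_p\ne0$ for some $p>z$. Otherwise Bessel's integral gives $r(x)=\prod_{p\le z}J_{\nu_p}(p^{-1/2})$. Now
\[
\EE[Ge^{-i\theta}Q]=\sum_{k\le N}\frac{\log(N/k)}{\sqrt k}\Big(Q_0r(k)-\sum_{m\le T}\frac{\Lambda(m)}{\sqrt m}\big(r(km)+r(k/m)\big)\Big).
\]
For $\nu\ge0$ and $0<x\le1$, we have $0<J_\nu(x)=|J_{-\nu}(x)|\le(x/2)^\nu$. Also $\sum_{\nu\ge0}J_\nu(p^{-1/2})p^{-\nu/2}=1+\frac1{4p}+O(p^{-2})$. Hence
\[
\Pi:=\sum_{k\ge1}\frac{r(k)}{\sqrt k}\asymp(\log z)^{1/4},\qquad\sum_{k\ge1}\frac{r(k)\log k}{\sqrt k}\ll\Pi\log z .
\]
So the terms containing $Q_0$ give at least $Q_0\Pi(\log N-O(\log z))=(1-o(1))\Pi\log^2T$.

If $m=p^j$ with $p>z$, only $r(k/m)$ with $m\mid k$ survives. These terms subtract at most
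\[
\Pi\sum_{m\le N}\frac{\Lambda(m)}m\log\frac Nm=(\tfrac12+o(1))\Pi\log^2T .
\]
If $m=p^j$ with $p\le z$, the Euler factor at $p$ of $\sum_k|r(km^{\pm1})|k^{-1/2}$ is at most $\sum_{\nu\ge0}p^{-\nu/2}(2\sqrt p)^{-|\nu\pm j|}\ll p^{-j/2}$. These terms are therefore $O(\Pi\log T\log z)$ in total. Altogether,
\[
\EE[Ge^{-i\theta}Q]\ge(\tfrac12-o(1))\Pi\log^2T\gg(\log T)^{9/4}\ell^{-1/2}.
\]
With \eqref{step1} and \eqref{step2}, this proves \eqref{goal}.
\end{proof}

\section{General Theorem for several progressions}\label{sec3}

Let $\mathcal H$ be the space of real vectors $(v_a)$, indexed by the reduced classes modulo $q$, with $\sum_av_a=0$. Define $\mathbf E(x)\in\mathcal H$ by
\[
\mathbf E(x)_a=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\overline\chi(a)E_f(x,\chi),
\]
and define $\mathbf F(y)\in\mathcal H$ in the same way from the functions $F(y,\chi)$.

\begin{theorem}\label{thm4}
For every non-empty open set $\mathcal U\subset\mathcal H$, the set $\{x\geq 3:\mathbf E(x)\in\mathcal U\}$ has positive lower natural density.
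\end{theorem}

Kaczorowski \cite{Kac} studied prime races without LI by locating a singularity of a sum over zeros and transporting it by almost periodicity; see also \cite{KR}. We follow this idea. The new feature here is that $\mathbf F$ has a dense set of singularities, pointing in enough directions to span $\mathcal H$, and that they can be superposed.

\subsection{Two lemmas on a trigonometric series}

Put
\[
\vartheta(n)=\sum_{p\mid n}\log^2p,\qquad D(t)=\frac1\pi\sum_{n\ge1}\frac{\vartheta(n)}n\sin2\pi nt .
\]
Since $0\le\vartheta(n)\le\log^2n$, the series converges in $L^2(\mathbb R/\mathbb Z)$. Write $\langle t\rangle=\{t\}-\frac12$. Comparing Fourier coefficients shows that, in the same space,
\begin{equation}\label{saw}
D(t)=-\sum_p\frac{\log^2p}p\langle pt\rangle .
\end{equation}
The following identity is related to Fujii's evaluation of $\sum\zeta'(\rho)x^\rho$ in \cite{Fuj}.

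\begin{lem}\label{lem-recip}
There is a function $C_\chi$ on $(1,2)$, continuous at every irrational point, such that for almost all $x\in(1,2)$,
\[
\sqrt x\,F(\log x,\chi)=\sum_{a\bmod q}\chi(a)D\Big(\frac{x-a}q\Big)+C_\chi(x).
\]
\end{lem}

\begin{proof}
Let $S(x)=\sum_{k\le x}\chi(k)$. Take $W\in C_c^\infty(1,2)$ with $\int W=0$, and put $\Phi(u)=\int W(x)S(x/u)\,dx$. This function is smooth and vanishes for $u\ge2$. Since $S$ is periodic and $\int W=0$, repeated integration by parts shows that $\Phi$ and $\Phi'$ vanish to infinite order at $0$. For $\sigma>0$,
\[
\int_0^\infty\Phi(u)u^{s-1}du=L(s)\int W(x)\frac{x^s}s\,dx .
\]
Differentiate this at $s=\rho$. For $g(y)=ye^{y/2}\Phi(e^y)$, we obtain $H(\gamma)=A_\rho(0)\int W(x)x^\rho dx$. Also $g(\log m)=0$ for all $m\ge1$. So Lemma \ref{lem-Weil} gives
\[
\int W(x)\sqrt x\,F(\log x,\chi)\,dx=\int W(x)I(x)\,dx+\sum_{m\ge2}\frac{\Lambda(m)\log m}m\,\overline{\chi^*}(m)\int W(x)S(mx)\,dx,
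\]
where
\[
I(x)=\int_0^\infty\big(e^{-y/2}S(xe^y)-e^{y/2}S(xe^{-y})\big)\frac{ye^{-(1/2+\kappa)y}}{1-e^{-2y}}\,dy .
\]
The function $I$ is continuous, by dominated convergence.

For a prime $p\nmid q$, counting the integers $k\equiv ap\bmod q$ gives
\[
\overline\chi(p)S(px)=-\sum_{a\bmod q}\chi(a)\Big\langle\frac{p(x-a)}q\Big\rangle+\text{constant}.
\]
By \eqref{saw}, these terms produce the required sum of values of $D$, apart from finitely many sawtooth functions with $p\mid q$. The other values of $m$ give a uniformly convergent series of step functions. All the jumps of these sawtooth and step functions are at rational points. Finally, a locally integrable function orthogonal to every such $W$ is constant almost everywhere.
\end{proof}

\begin{lem}\label{lem-range}
Let $\mathbf D(t)=(D(t-j/q))_{j\bmod q}$. On every open interval $I$, the essential range of $\mathbf D$ is all of $\mathbb R^q$.
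\end{lem}

\begin{proof}
Let $D_N$ and $\mathbf D_N$ denote the partial sums over $n\le N$, and write $e(t)=e^{2\pi it}$. Let $p>q$ be a prime tending to infinity, and put $N_1=\exp(p^{1/8})$.

\emph{Step 1: an exponential sum.} Let $t_0=k_0/p+j_0/q$ with $p\nmid k_0$. Its denominator is $b=pq'$ with $q'\mid q$, and $b=p$ exactly when $q\mid j_0$. We claim that, for $N\ge N_1$,
\begin{equation}\label{expsum}
\sum_{n\le N}\vartheta(n)e(nt_0)=\alpha N(\log N-1)+\beta N+O\Big(\frac N{\log^7N}\Big),
\end{equation}
where $\alpha=-\Lambda(b)/\phi(b)$, and $\beta$ is real, independent of $N$, and $O(p^{-1}\log^2p)$.

The left side is $\sum_{rk\le N}(\log r)^2e(rkt_0)$, with $r$ prime. For $r\le\sqrt N$, the sum over $k$ is $O(b)$ unless $r=b$. This range gives $1_{b=p}\,Np^{-1}\log^2p+O(N^{2/3})$. Since $b\ll\log^8N$, the Siegel--Walfisz theorem shows that the range $r>\sqrt N$ gives
\[
\sum_{k\le\sqrt N}\frac{c_b(k)}{\phi(b)}\int_{\sqrt N}^{N/k}\log u\,du+O\Big(\frac N{\log^7N}\Big),
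\]
where $c_b(k)$ is Ramanujan's sum. The partial sums of $c_b(k)$ are $O(b)$, and
\[
R(s):=\sum_{k\ge1}c_b(k)k^{-s}=\zeta(s)\sum_{d\mid b}\mu(b/d)d^{1-s}.
\]
So the last main term equals $\frac N{\phi(b)}\big(R(1)(\log N-1)+R'(1)\big)+O(N^{2/3})$. As $R(1)=-\Lambda(b)$ and $R'(1)\ll\log^2p$, we have proved \eqref{expsum}.

\emph{Step 2: the singularity at $t_0$.} Fix a real $\lambda\ne0$, and put
\[
\eta_0=\exp(-2|\lambda|p/\log p),\qquad N_2=\eta_0^{-1}\log^5(1/\eta_0).
\]
Let $\eta$ range over the interval on which $\eta_0\le|\eta|\le2\eta_0$ and $\sgn\eta=-\sgn\lambda$. Since $\eta_0N_1\log^2N_1\to0$, we have $D_{N_1}(t_0+\eta)=D_{N_1}(t_0)+o(1)$. By \eqref{expsum} and partial summation,
\begin{align*}
(D_{N_2}-D_{N_1})(t_0+\eta)&=\frac1\pi\int_{N_1}^{N_2}(\alpha\log u+\beta)\frac{\sin2\pi\eta u}u\,du+O\Big(\frac1{\log^6N_1}+\frac{\eta_0N_2}{\log^7N_2}\Big)\\
&=\frac{\sgn\eta}2\,\alpha\log\frac1{|\eta|}+o(1)=\lambda1_{q\mid j_0}+o(1).
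\end{align*}
For the second line, substitute $v=|\eta|u$, and note that $|\eta|N_1\to0$, $|\eta|N_2\to\infty$ and $\alpha,\beta\to0$. Finally, $\int_0^1|D-D_{N_2}|^2\ll N_2^{-1}\log^4N_2=o(\eta_0)$. Hence, outside a set of $\eta$ of measure $o(\eta_0)$,
\begin{equation}\label{sing}
D(t_0+\eta)=D_{N_1}(t_0)+\lambda1_{q\mid j_0}+o(1),
\end{equation}
uniformly in $k_0$ and $j_0$.

\emph{Step 3: superposition.} We may assume that $I\subset(0,1)$. Let $v$ lie in the essential range, which is non-empty, and let $\mathbf e_j$ be a coordinate vector. It suffices to show that $v+\lambda\mathbf e_j$ lies in the essential range too.

Given $\varepsilon>0$, let $\mu>0$ be the measure of $\{t\in I:|\mathbf D(t)-v|<\varepsilon\}$. For large $N_0$, the open set $\{t\in I:|\mathbf D_{N_0}(t)-v|<2\varepsilon\}$ contains a finite union $\mathcal K$ of closed intervals of measure at least $\mu/2$. For large $p$, at least $\mu p/3$ of the points $t_k=k/p+j/q\pmod 1$ with $1\le k<p$ lie in $\mathcal K$. By orthogonality modulo $p$,
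\[
\frac1p\sum_{k=1}^{p-1}|(\mathbf D_{N_1}-\mathbf D_{N_0})(t_k)|^2\ll\sum_{m\bmod p}\Big(\sum_{\substack{N_0<n\le N_1\\ n\equiv m\bmod p}}\frac{\log^2n}n\Big)^2\ll\frac{\log^4N_0}{N_0}+\frac{\log^6N_1}p .
\]
The last term is $p^{-1/4}$. Take $N_0$ large in terms of $\mu$ and $\varepsilon$, and then take $p$ large. Some $t_k\in\mathcal K$ then satisfies $|\mathbf D_{N_1}(t_k)-v|<3\varepsilon$.

Apply \eqref{sing} to each coordinate of $\mathbf D(t_k+\eta)$. Only coordinate $j$ has $q\mid j_0$. So $|\mathbf D(t_k+\eta)-v-\lambda\mathbf e_j|<4\varepsilon$ on a set of $\eta$ of positive measure, and these points $t_k+\eta$ lie in $I$. Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm3} and \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\mathcal U$ contain the ball of radius $2\varepsilon$ about $v$. By Lemma \ref{lem-recip}, for almost all $x\in(1,2)$,
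\[
\sqrt x\,\mathbf F(\log x)=\mathsf P\,\mathbf D(x/q)+\mathbf C(x).
\]
Here $\mathsf P:\mathbb R^q\to\mathcal H$ keeps the coordinates prime to $q$ and subtracts their mean, so it is surjective. The function $\mathbf C$ is continuous at irrational points, and so lies in $\mathcal H$ there.

Fix an irrational $x_0\in(1,2)$ and a vector $v'$ with $\mathsf Pv'=\sqrt{x_0}\,v-\mathbf C(x_0)$. Apply Lemma \ref{lem-range} to $v'$ on a short interval about $x_0/q$. It shows that $\{y\in(0,1):|\mathbf F(y)-v|<\varepsilon\}$ has measure $\mu>0$.

By \eqref{Stepanov}, $\mathbf F$ is a limit of trigonometric polynomials in the norm $\sup_Y\|\cdot\|_Y$. The almost periods of a trigonometric polynomial are relatively dense. Together with \eqref{EF}, this gives a constant $L_0$ such that, for every large $X$, some $Y\in[\log X-L_0,\log X-1]$ satisfies
\[
\int_0^1|\mathbf E(e^{Y+y})-\mathbf F(y)|^2dy<\tfrac12\varepsilon^2\mu .
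\]
Then $\mathbf E(e^{Y+y})\in\mathcal U$ for a set of $y\in(0,1)$ of measure at least $\mu/2$. The corresponding $x\le X$ have measure at least $\frac12\mu e^{-L_0}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{defE} and orthogonality, there are real constants $\beta_a$ such that
\[
S_f(x;a)=\frac{\psi_f(x,\chi_0)}{\phi(q)}+\frac{\sqrt x}{\log^2x}\left(\frac{\epsilon_fB(a)}{\phi(q)}\log x+\beta_a+\mathbf E(x)_a\right).
\]
If $\epsilon_fB(a_i)$ is non-decreasing in $i$, apply Theorem \ref{thm4} to the non-empty open set of $v\in\mathcal H$ for which $\beta_{a_i}+v_{a_i}$ is strictly increasing in $i$.

Otherwise, the ordering at a large $x$ forces $|E_f(x,\chi)|\gg\log x$ for some $\chi\ne\chi_0$, and Theorem \ref{thm2}(i) applies. In both cases we pass from measure to counting, since $S_f(x;a)$ is constant on each $[N,N+1)$.
\end{proof}

\end{document}
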